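# Counting Criterion for Identifiability of Latent Variable Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear structural equation models in which latent factors may confound many or all observed variables, and we determine how much of this dense confounding the direct causal effects can withstand. Suppose that deleting $k$ latent nodes leaves a graph of bounded degree, which may contain cycles, instruments and further latent nodes. We show that the contribution of the $k$ factors to the covariance matrix is rationally identifiable as soon as each has $3k/2+O(1)$ children, wherever these lie. For factors that affect all $d$ observed variables we find the exact threshold, for all large $d$ and every $k$. If the model has positive degrees of freedom, then the same effects are rationally identifiable as without the factors. Otherwise, no effect is rationally identifiable. The threshold lies at $k=d-\Theta(\sqrt d)$, whereas the latent-factor half-trek criterion stops before $d/2$. This extends the Ledermann bound of factor analysis to causal models. For directed acyclic graphs, the number of factors and the Markov equivalence class are identified up to the same threshold without knowledge of the graph.

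*MSC:* 62H22, 62H25, 62R01. *Keywords:* covariance matrix, dense confounding, factor analysis, Ledermann bound, parameter identification, structural equation model.

## 1. Introduction

Observational data are often confounded by hidden quantities, such as batch effects or market conditions, that act on a large share of the measured variables. Most criteria for the identifiability of causal effects need many pairs of unconfounded variables and are silent in this situation. Barber, Drton, Sturma and Weihs (2022) showed that the low rank of the confounding can be exploited instead. Their latent-factor half-trek criterion (LF-HTC) is a sufficient condition, and it leaves open how much dense confounding can really be tolerated. We answer this question for sparse graphs.

Let $X=(X_v)_{v\in V}$ be $d$ observed variables and $L=(L_h)_{h\in\mathcal L}$ latent factors, related by
$$X=\Lambda^\top X+\Gamma^\top L+\varepsilon .$$
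The factors and the errors are independent. The factors have unit variances, and the errors have a diagonal covariance matrix $\Omega_{\rm diag}$. A directed graph $G$ on $V\cup\mathcal L$ specifies which entries of $\Lambda$ and $\Gamma$ may be nonzero. The entries of $\Lambda$ are the *direct effects*, and we wish to recover them from
$$\Sigma=\operatorname{Var}[X]=(I-\Lambda)^{-\top}\Omega(I-\Lambda)^{-1},\qquad \Omega=\Omega_{\rm diag}+\Gamma^\top\Gamma .$$

Single out a set $P\subseteq\mathcal L$ of $k$ factors, and let $G_0$ be the graph obtained by deleting them. If $\Gamma_P$ denotes the corresponding rows of $\Gamma$, then
$$\Sigma=\Sigma_0+BB^\top,\qquad B=(I-\Lambda)^{-\top}\Gamma_P^\top\in\mathbb R^{d\times k},\tag{1.1}$$
where $\Sigma_0$ is the covariance matrix in the model of $G_0$. Let $t$ be the dimension of that model. We call a factor *pervasive* if it affects every observed variable. If all factors in $P$ are pervasive, then $BB^\top$ has $dk-\binom k2$ free parameters, and the *degrees of freedom* are
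$$\mathrm{df}=\binom{d+1}2-t-dk+\binom k2=\binom{d-k+1}2-t .\tag{1.2}$$
Such counts are usually regarded as necessary conditions only (Bollen, 1989; Barber et al., 2022, Corollary 2.7).

Our main result is that for sparse $G_0$ the count decides the matter. When $\mathrm{df}>0$, the matrix $\Sigma_0$ is a rational function of $\Sigma$, so pervasive confounding costs nothing. When $\mathrm{df}\le0$, not a single direct effect is rationally identifiable. Apart from a bound on its degrees, $G_0$ is arbitrary. The positive statement also holds for factors that are not pervasive, provided each has sufficiently many children.

**Example 1.1.** Let $G_0$ be the directed path $1\to2\to\cdots\to100$, so that $t=199$, and add $k$ pervasive factors. The LF-HTC fails already for $k=2$. We show that all 99 effects are rationally identifiable for $k\le80$, and that none is identifiable, even up to finitely many values, for $k\ge81$.

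When $G_0$ has no edges, (1.1) is the factor analysis model and $\mathrm{df}\geq0$ is the bound of Ledermann (1937). Anderson and Rubin (1956) gave a condition for identifiability that holds generically when $2k<d$. Shapiro (1985) established generic local identifiability up to the Ledermann bound, and Bekker and ten Berge (1997) proved generic global identifiability below it. Their theorem is the closest precedent of ours, and we follow them in bounding the dimension of the set of exceptional loadings.

For models with a graph on the observed variables, one factor was treated by Stanghellini (1997), Vicard (2000), Stanghellini and Wermuth (2005) and Leung, Drton and Hara (2016). Grzebyk, Wild and Chouanière (2004) give a sufficient condition for several factors with correlated residuals. The LF-HTC builds on the half-trek criterion of Foygel, Draisma and Drton (2012), and it has been extended by Sturma and Drton (2025) and by Hochsprung et al. (2026). These criteria give explicit formulas, but they are not necessary conditions. Complete decision procedures rest on computer algebra (García-Puente, Spielvogel and Sullivant, 2010; Dörfler et al., 2024; Hollering, Misra and Sturma, 2026) and are practical only for small graphs.

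Decompositions like (1.1) also underlie the sparse plus low-rank methods of Chandrasekaran, Parrilo and Willsky (2012) and Frot, Nandy and Maathuis (2019). These rely on incoherence inequalities, which restrict the parameter values and keep $k$ below a fraction of $d$. They also need a sparse concentration matrix. For a general graph of bounded degree, both $\Sigma_0$ and $\Sigma_0^{-1}$ can be dense. The main new step of this paper shows that the model of such a graph nevertheless has few low-rank perturbations.

Section 2 fixes notation and introduces the width of a graph, which measures these perturbations. Section 3 states the results. Section 4 compares them with half-trek criteria, and Section 5 explains how to check their hypotheses. The proofs of the theorems are in Section 6.

## 2. Graphs, Identifiability and Width

A *latent-factor graph* $G$ is a directed graph on $V\cup\mathcal L$ without self-loops in which the latent nodes have no parents. Directed cycles are allowed. We write $\mathrm{pa}(v)$ for the observed parents and $\mathrm{ch}(v)$ for the children of a node. Two distinct observed nodes are *siblings* if they have a common latent parent.

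The *latent projection* of $G$ is the graph on $V$ that keeps the directed edges among observed nodes and joins siblings by bidirected edges. We write $\Delta(G)$ for one plus the largest number of edges at a node of the latent projection. The graph is *simple* if no two nodes of its latent projection are joined by more than one edge. A *DAG* is an acyclic latent-factor graph without latent nodes.

Let $\theta=(\Lambda,\Gamma,\Omega_{\rm diag})$. The model $\mathcal M(G)$ consists of the matrices $\Sigma$ obtained from real $\theta$ with $I-\Lambda$ invertible and positive error variances. In proofs we also allow complex $\theta$ with $I-\Lambda$ and $\Omega_{\rm diag}$ invertible. We write $T_\theta$ for the image of the Jacobian of $\theta\mapsto\Sigma$. The dimension of $\mathcal M(G)$ is the largest value of $\dim T_\theta$. A property is *generic* if it holds outside a proper algebraic subset.

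**Definition 2.1.** Let $\mathbb R(\Sigma)$ be the subfield of $\mathbb R(\theta)$ generated by the entries of $\Sigma$. A rational function of $\theta$ is *rationally identifiable* if it lies in $\mathbb R(\Sigma)$. It is *finitely identifiable* if it is algebraic over $\mathbb R(\Sigma)$.

For direct effects, the first notion agrees with that of Barber et al. (2022); see Hochsprung et al. (2026, Section A.1). Neither notion changes if $\mathbb R$ is replaced by $\mathbb C$. A function is finitely identifiable if and only if its differential vanishes on the kernel of the Jacobian at generic $\theta$.

**Lemma 2.2.** *Let $G$ arise from $G_0$ by adding pervasive factors. A direct effect that is rationally (finitely) identifiable in $G$ is rationally (finitely) identifiable in $G_0$.*

*Proof.* Let $\theta_0$ be the parameter of $G_0$. The entries of $B$ in (1.1) are algebraically independent over $\mathbb R(\theta_0)$, and $\mathbb R(\Sigma)\subseteq\mathbb R(\Sigma_0)(B)$. Hence an element of $\mathbb R(\theta_0)$ that lies in, or is algebraic over, $\mathbb R(\Sigma_0)(B)$ has the same property with respect to $\mathbb R(\Sigma_0)$. ∎

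Let $\mathbb S$ be the space of complex symmetric $d\times d$ matrices. Orthogonality refers to the bilinear form $x^\top y$, and $\operatorname{col}$ denotes column space. For a subspace $U\subseteq\mathbb C^d$ put
$$\mathbb S(U)=\operatorname{span}\{ux^\top+xu^\top:u\in U,\ x\in\mathbb C^d\}.$$
This is the space of symmetric matrices that vanish as bilinear forms on $U^\perp$. The tangent space at $E$ to the symmetric matrices of the same rank as $E$ is $\mathbb S(\operatorname{col}E)$.

**Definition 2.3.** Let $w$ be a positive integer. A linear space $T\subseteq\mathbb S$ has *width at most $w$* if
$$\dim\big(T\cap\mathbb S(U)\big)\le w\dim U\quad\text{for all subspaces }U\subseteq\mathbb C^d.$$
A graph has width at most $w$ if $T_\theta$ does for generic $\theta$.

Taking $U=\mathbb C^d$ shows that the model of such a graph has dimension at most $wd$.

**Lemma 2.4.**

*(a) Width is unchanged by congruences $E\mapsto C^\top EC$ with $C$ invertible.*

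*(b) Among the spaces $T$ of a given dimension, width at most $w$ is a Zariski open condition. A graph has width at most $w$ if $T_\theta$ has this property and has maximal dimension at a single point $\theta$. This point may have coordinates in any algebraically closed extension of $\mathbb C$.*

*(c) Suppose that restriction to the coordinates in $S\subseteq V$ is injective on $U$. If $E\in\mathbb S(U)$ and the rows of $E$ indexed by $S$ vanish, then $E=0$.*

*(d) The matrices supported on a fixed symmetric pattern with at most $w$ entries per row form a space of width at most $w$.*

*Proof.* Part (a) is clear. For each value of $\dim U$, the pairs $(T,U)$ that violate the inequality form a closed subset of a product of Grassmannians. Its projection to the first factor is closed, and this projection commutes with extension of algebraically closed fields. This gives (b). In (c) we have $U^\perp+\mathbb C^S=\mathbb C^d$, and $E$ vanishes on $U^\perp\times U^\perp$ and on $\mathbb C^S\times\mathbb C^d$. For (d), apply (c) with $|S|=\dim U$. ∎

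## 3. Main Identifiability Results

A second decomposition (1.1) of the same $\Sigma$ changes $\Sigma_0$ by a matrix $E$ of some rank $r\le2k$. If $G_0$ has width at most $w$, then the possible $E$ of rank $r$ depend on at most $wr$ parameters. On the other hand, only special loadings $B$ can absorb a given $E$. Our results come from comparing these two dimensions. The first theorem bounds the width in terms of the graph.

**Theorem 3.1 (Width).** *Let $G_0$ be a latent-factor graph with $\Delta=\Delta(G_0)$ in which each node has at most $a$ observed parents. For $c\in V$, let $S(c)$ be the set of nodes that can be reached from $\{c\}\cup\mathrm{ch}(c)$ along at most $a$ bidirected edges of the latent projection.*

*(i) The width of $G_0$ is at most $\Delta\max_c|S(c)|\le\Delta^{a+2}$.*

*(ii) If $G_0$ is simple, then its width is at most $\Delta$. If $G_0$ is a DAG, then $T_\theta$ has width at most $\Delta$ at every $\theta$.*

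*(iii) If the inverses of the matrices in $\mathcal M(G_0)$ are supported on a pattern with at most $w$ entries per row, then the width of $G_0$ is at most $w$.*

The next theorem makes no assumption on which variables the dense factors affect.

**Theorem 3.2 (Removal of dense factors).** *Let $G$ be a latent-factor graph, and let $P$ be a set of $k\ge1$ latent nodes, each with at least $k+m$ children, where $m\ge1$. Suppose that $G_0=G-P$ has width at most $w$, and let $t=\dim\mathcal M(G_0)$. Assume that*

*(i) $4w\le2m-k$, or*

*(ii) $4w\le m$ and $t<\binom{m+1}2$.*

*Then $\Sigma_0$ is rationally identifiable in $G$. In particular, every direct effect that is rationally identifiable in $G_0$ is rationally identifiable in $G$.*

Condition (i) asks for $3k/2+2w$ children per factor. Condition (ii) is the better one for large $k$, and for pervasive factors it is exact.

**Theorem 3.3 (Counting criterion).** *Let $G_0$ have width at most $w$, and let $t=\dim\mathcal M(G_0)$. Let $G$ arise from $G_0$ by adding $k$ pervasive factors, $1\le k<d$. Assume that $4w\le d-k$ or $t>2w(4w+1)$. Then*
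$$\dim\mathcal M(G)=\min\Big\{t+dk-\binom k2,\ \binom{d+1}2\Big\},$$
*and the following holds, with $\mathrm{df}$ as in (1.2).*

*(a) If $\mathrm{df}>0$, then a direct effect is rationally identifiable in $G$ if and only if it is so in $G_0$. The same is true for finite identifiability.*

*(b) If $\mathrm{df}=0$, then a direct effect is finitely identifiable in $G$ if and only if it is so in $G_0$, but no direct effect is rationally identifiable in $G$. Indeed, for each effect there is a nonempty open set of real parameters, each of which shares its covariance matrix with another real parameter at which the effect has a different value.*

*(c) If $\mathrm{df}<0$, then no direct effect is finitely identifiable in $G$.*

**Corollary 3.4.** *For every $\Delta$ there is a $d_0$ such that the conclusions of Theorem 3.3 hold for all latent-factor graphs $G_0$ with $\Delta(G_0)\le\Delta$ and $d\ge d_0$, and for all $1\le k<d$. The largest $k$ with $\mathrm{df}>0$ is $d-\sqrt{2t}+O(1)=d-\Theta(\sqrt d)$.*

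*Proof.* Take $w=\Delta^{\Delta+1}$ and $d_0=2w(4w+1)+1$, and use $d\le t\le wd$. ∎

All effects in a simple acyclic graph are rationally identifiable (Barber et al., 2022, Corollary 3.9). For such $G_0$, with at least one observed edge, Theorem 3.3 says that $G$ is rationally identifiable if and only if $\mathrm{df}>0$. In Example 1.1 we may take $w=3$, and $\binom{20}2<199<\binom{21}2$ gives the stated threshold.

**Example 3.5.** Let $G_0$ be the path $1\to\cdots\to d$ together with, for each $2\le v<d$, a latent node whose children are $v$ and $v+1$. Both $\Sigma_0$ and its inverse are dense. Variable 1 is an instrument for every edge, so $\lambda_{v,v+1}=(\Sigma_0)_{1,v+1}/(\Sigma_0)_{1v}$. Here $\Delta=5$, $a=1$ and $|S(c)|\le4$, so the width is at most 20. All effects therefore remain rationally identifiable after adding any $k$ factors that each have at least $3k/2+40$ children.

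**Example 3.6.** Some bound on the width is needed. Let $G_0$ be the DAG with all $n^2$ edges from $n\ge5$ sources to $n$ sinks, and add two pervasive factors. Then $\mathrm{df}>0$. Let $\Lambda_{12}$ hold the effects and $\Gamma_2$ the loadings of the sinks. Let $\Xi$ and $\Psi$ be the coefficient matrix and the residual covariance matrix in the linear regression of $L$ on the sources. The matrix $\Sigma$ depends on $(\Lambda_{12},\Gamma_2)$ only through $\Lambda_{12}+\Xi\Gamma_2$ and $\Gamma_2^\top\Psi\Gamma_2$. We may rotate $\Gamma_2$ while preserving the second matrix and compensate in $\Lambda_{12}$, so $\Lambda$ is not finitely identifiable. The width is at most $n+1$, and Theorem 3.2(i) would apply to width $n-2$. Thus, for $k=2$, condition (i) is sharp up to an additive constant.

Theorem 3.2 also has a consequence that needs no assumption at all on the latent structure. In a sparse acyclic graph, a bounded number of factors can spoil only a bounded number of effects.

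**Corollary 3.7.** *Let $G$ be an acyclic latent-factor graph with $\ell$ latent nodes, in which each observed node has fewer than $\Delta$ observed neighbours. Then there is a set of at most $(\ell+\Delta)(2\Delta+1)^\ell$ nodes such that all direct effects into nodes outside this set are rationally identifiable.*

*Proof.* Order the factors by their numbers of children, $n_1\le\dots\le n_\ell$, and put $s_j=n_1+\dots+n_j$. Let $G_j$ retain the first $j$ factors, and let $V_j$ be the set of their children. The concentration matrix of $G_j$ is $(I-\Lambda)\Omega^{-1}(I-\Lambda)^\top$. An entry can be nonzero only if its two indices lie in a common set $\{v\}\cup\mathrm{pa}(v)$, or both lie in $V_j\cup\mathrm{pa}(V_j)$. By Theorem 3.1(iii), $G_j$ has width at most $\Delta^2+\Delta s_j$.

Let $j$ be the least index with $j=\ell$ or $n_{j+1}\ge2\ell+2(\Delta^2+\Delta s_j)$. Then the covariance matrix of $G_j$ is rationally identifiable in $G$, trivially if $j=\ell$ and by Theorem 3.2(i) otherwise. For $v\notin V_j$, the effects into $v$ are the coefficients of the regression of $X_v$ on its parents in $G_j$. Finally, $s_{i+1}\le(2\Delta+1)s_i+2\ell+2\Delta^2$ for $i<j$, which gives the bound on $|V_j|\le s_j$. ∎

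Our last result dispenses with knowledge of the graph. Call a pair $(G',k')$ *admissible* if $G'$ is a DAG on $V$ with $e'$ edges, $k'\ge1$, and
$$4\Delta(G')\le d-k',\qquad d+e'<\binom{d-k'+1}2 .$$

**Theorem 3.8 (Unknown graph).** *Let $(G_0,k)$ be admissible and $\Sigma_0\in\mathcal M(G_0)$. The following holds for generic $B\in\mathbb R^{d\times k}$. If*
$$\Sigma_0+BB^\top=\Sigma'+B'B'^\top$$
*with $\Sigma'\in\mathcal M(G')$, $B'\in\mathbb R^{d\times k'}$, $(G',k')$ admissible and $k'\le k$, then $k'=k$ and $\Sigma'=\Sigma_0$.*

Thus $k$ is the least number of factors in an admissible representation of $\Sigma$, and $\Sigma_0$ is determined by $\Sigma$. A generic $\Sigma_0$ is faithful to $G_0$ and so determines its Markov equivalence class (Spirtes, Glymour and Scheines, 2000).

## 4. Latent Projections and Half-Treks

A single pervasive factor makes all pairs of nodes siblings, so the latent projection of $G$ identifies no effect. The LF-HTC goes further, but it is subject to two limits.

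**Proposition 4.1.** *Suppose that $G$ has $k$ pervasive factors and at least one edge between observed nodes. If $G$ is LF-HTC-identifiable, then $d\ge2k+2$, and at least $k$ observed nodes have no observed parents.*

*Proof.* An application of the LF-HTC to a node $v$ uses disjoint sets $Y,Z\subseteq V\setminus\{v\}$ and a set $H\subseteq\mathcal L$ with $|Z|=|H|$ and $|Y|=|\mathrm{pa}(v)|+|H|$. The set $H$ must contain all common latent parents of $Y$ and $Z\cup\{v\}$, and the effects into $Z$ must have been identified before (Barber et al., 2022, Definition 3.6 and Theorem 3.7). Consider the first application with $\mathrm{pa}(v)\ne\emptyset$. Then $Y\ne\emptyset$, so $|Z|=|H|\ge k$ and $|Y|\ge k+1$. No effect has been identified yet, so the nodes in $Z$ have no observed parents. ∎

The edgewise criterion of Hochsprung et al. (2026, Definition 3.1) removes the need for parentless nodes. It still uses disjoint sets with $|Y|\ge|Z|\ge k$, and so it requires $k<d/2$.

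Theorem 3.2 complements these criteria, since any of them may be applied to $G_0$ after the dense factors have been removed. For factors that are not pervasive, they may also be useful on $G$ itself. Such a factor can act as an instrument and identify an effect that is not identifiable in $G_0$.

## 5. Computation

To apply Theorem 3.2, let $P$ consist of the $k$ latent nodes with the most children, for $k=1,\dots,|\mathcal L|$ in turn. The bounds in Theorem 3.1 are found by graph search. In condition (ii), $t$ may be replaced by the number of parameters of $G_0$, which is an upper bound. This takes polynomial time with no restriction on $k$. In contrast, the search for sets that satisfy the LF-HTC is NP-complete when their size is unrestricted (Barber et al., 2022).

Theorem 3.3 needs the exact value of $t$. For a DAG it is $d$ plus the number of edges. In general it is the rank of the Jacobian at a random parameter value.

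## 6. Proofs of Main Results

### 6.1. Bounds on the width

Put $A=I-\Lambda$. Differentiating the parametrization shows that $A^\top T_\theta A$ consists of the matrices
$$E=\dot\Omega+\Omega A^{-1}\dot\Lambda+(\Omega A^{-1}\dot\Lambda)^\top .\tag{6.1}$$
Here $\dot\Lambda$ is any matrix whose $v$th column is supported on $\mathrm{pa}(v)$ for each $v$. The matrix $\dot\Omega$ ranges over the image $T_\Gamma$ of the Jacobian of $(\Gamma,\Omega_{\rm diag})\mapsto\Omega$. The space $T_\Gamma$ contains all diagonal matrices, is supported on the diagonal and on pairs of siblings, and does not change when $\Gamma$ is multiplied by a nonzero scalar.

*Proof of Theorem 3.1(i).* Let $\mathbb F$ be the algebraically closed field of complex Puiseux series in a variable $\tau$. It has an absolute value with $|x+y|\le\max\{|x|,|y|\}$, with $|\tau|<1$, and with $|z|=1$ for all nonzero $z\in\mathbb C$. For $y\in\mathbb F^d$ and $S\subseteq V$, write $\|y\|_S=\max_{i\in S}|y_i|$ and $\|y\|=\|y\|_V$.

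Choose a complex point $(\Lambda,\Gamma,\Omega_{\rm diag})$ at which the Jacobian has maximal rank. The rank is also maximal at $\theta=(\Lambda,\tau\Gamma,\Omega_{\rm diag})$, because a minor that is nonzero at $\tau=1$ is a nonzero polynomial in $\tau$. By Lemma 2.4, it suffices to bound the width of the space $T$ of matrices (6.1) at this $\theta$. The matrices $A$ and $\Omega=\Omega_{\rm diag}+\tau^2\Gamma^\top\Gamma$ have entries of absolute value at most 1 and determinants of absolute value 1. Hence both preserve $\|\cdot\|$.

Let $U\subseteq\mathbb F^d$ have dimension $r\ge1$. In a matrix whose columns are a basis of $A\Omega^{-1}U$, choose a set $C$ of $r$ rows whose minor has maximal absolute value. By Cramer's rule, every row is a combination of these rows with coefficients of absolute value at most 1. Therefore
$$\|A\Omega^{-1}u\|_C=\|A\Omega^{-1}u\|=\|u\|\quad\text{for all }u\in U.\tag{6.2}$$
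Let $S_0=C\cup\mathrm{ch}(C)$, let $S_{j+1}$ consist of the nodes in $S_j$ and their siblings, and put $S=S_a$. Then $|S|\le r\max_c|S(c)|\le r\Delta^{a+1}$.

**Claim 1.** *Let $x\in\mathbb F^d$ be supported on a set $\Pi$ of at most $a$ nodes that is disjoint from $C$, and let $y=A^{-1}x$. If $u\in U$ agrees with $\Omega y$ on $S$, then $u=0$.*

Suppose not, and rescale so that $\|u\|=1$. Put $z=y-\Omega^{-1}u$. Since $x$ vanishes on $C$, equation (6.2) gives $\|Az\|_C=1$. The entry $(Az)_c$ is a complex linear combination of the entries of $z$ on $\{c\}\cup\mathrm{ch}(c)$. Hence $\|z\|_{S_0}\ge1$.

Next, $\Omega z$ vanishes on $S$, that is, $(\Omega_{\rm diag}z)_i=-\tau^2(\Gamma^\top\Gamma z)_i$ for $i\in S$. The right-hand side involves only the entries of $z$ at $i$ and its siblings. So $\|z\|_{S_j}\le|\tau|^2\|z\|_{S_{j+1}}$ for $0\le j\le a$. For $j\ge1$ it follows that $\|z\|_{S_j}>1=\|\Omega^{-1}u\|$, and hence $\|y\|_{S_j}=\|z\|_{S_j}$. We obtain
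$$0<\|y\|_{S_1}<\|y\|_{S_2}<\dots<\|y\|_{S_{a+1}}.\tag{6.3}$$

Let $g_i\in\mathbb C^\Pi$ be the $i$th row of $A^{-1}$ restricted to $\Pi$, so that $y_i=g_ix_\Pi$. Complex scalars have absolute value at most 1, so $\|y\|_{S_j}$ is the maximum of $|gx_\Pi|$ over all $g$ in the complex span of $\{g_i:i\in S_j\}$. By (6.3), these spans form a strictly increasing chain of $a+1$ nonzero subspaces of $\mathbb C^\Pi$. This contradicts $|\Pi|\le a$ and proves the claim.

Taking $x=0$ in Claim 1 shows that restriction to $S$ is injective on $U$.

**Claim 2.** *Suppose that the matrix $E$ in (6.1) lies in $\mathbb S(U)$, and that the columns of $\dot\Lambda$ and $\dot\Omega$ indexed by $S$ vanish. Then $E=0$.*

Let $y_v$ be the $v$th column of $A^{-1}\dot\Lambda$. Then $y_v=0$ for $v\in S$, and
$$E_{iv}=(\Omega y_v)_i\quad\text{for all }i\in S,\ v\in V.\tag{6.4}$$
In particular, $E_{S,S}=0$. Let $\xi\in U^\perp$ be supported on $S$. Then $E\xi\in U$ because $E\in\mathbb S(U)$, and $E\xi$ vanishes on $S$. By injectivity, $E\xi=0$. So each column of $E$ is orthogonal to all such $\xi$, which means that it agrees on $S$ with some $u\in U$.

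For $v\notin S$ the set $\mathrm{pa}(v)$ is disjoint from $C$, since $\mathrm{ch}(C)\subseteq S$. By (6.4) and Claim 1, the vector $u$ belonging to column $v$ is zero. Thus all rows of $E$ indexed by $S$ vanish, and Lemma 2.4(c) gives $E=0$. This proves the claim.

The vanishing of the columns in Claim 2 amounts to at most $\Delta|S|$ linear conditions on $(\dot\Lambda,\dot\Omega)$. Therefore $\dim(T\cap\mathbb S(U))\le\Delta|S|$, as required. ∎

*Proof of Theorem 3.1(ii) and (iii).* Let $G_0$ be simple. Choose $\Gamma$ with $\dim T_\Gamma$ maximal, and consider (6.1) at $(\tau\Lambda,\tau\Gamma,I)$ for small real $\tau\neq0$. As $\tau\to0$, the linear map (6.1) tends to $(\dot\Lambda,\dot\Omega)\mapsto\dot\Omega+\dot\Lambda+\dot\Lambda^\top$. This map is injective because $G_0$ is simple, and its image is supported on a pattern with at most $\Delta$ entries per row. So for small $\tau$ the spaces (6.1) have the maximal possible dimension, and they converge to a space of width at most $\Delta$. Now apply Lemma 2.4(a) and (b).

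The differential of matrix inversion is a congruence up to sign. So we may compute widths from the parametrization of $\Sigma^{-1}$, and (iii) follows from Lemma 2.4(d).

Finally, let $G_0$ be a DAG with nodes $1,\dots,d$ in topological order. Then $\Sigma^{-1}=A\Omega_{\rm diag}^{-1}A^\top$, and the image of the Jacobian of this map is
$$T(\Lambda)=\operatorname{span}\{A_je_i^\top+e_iA_j^\top:\ j\in V,\ i\in\{j\}\cup\mathrm{pa}(j)\},$$
where $A_j$ is the $j$th column of $A$. Congruence by $\operatorname{diag}(\tau^{-1},\dots,\tau^{-d})$ takes $T(\Lambda)$ to $T(\Lambda_\tau)$, where $(\Lambda_\tau)_{ij}=\tau^{j-i}\lambda_{ij}$. As $\tau\to0$, the spanning matrices tend to a basis of $T(0)$, which has width at most $\Delta$. By Lemma 2.4(a) and (b), so does $T(\Lambda)$ for every $\Lambda$. ∎

### 6.2. Removal of dense factors

Fix $m\ge1$ and put $N=\binom{m+1}2$. Define $c(i)=mi-\binom i2$ for $i\le m$, and $c(i)=N$ for $i\ge m$. For $0\le j\le\min\{m,r/2\}$ put
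$$f(r,j)=(m-j)(r-j)+\binom{j+1}2 .$$
Within this range, $f(r,j)-f(r,j+1)=m+r-3j-2\ge1$. Evaluating $f$ at the largest $j$ gives
$$f(r,j)\ge c(\lceil r/2\rceil).\tag{6.5}$$
We also have
$$wr<c(\lceil r/2\rceil)\quad\text{if }4w\le m\text{ and }1\le r\le2m,\quad\text{or if }4w\le2m-k\text{ and }1\le r\le2k.\tag{6.6}$$
Indeed, let $i=\lceil r/2\rceil$. If $i\le m$, then $4w\le2m-i$ in both cases, so $wr\le2wi<i(2m-i+1)/2=c(i)$. If $i>m$, then we are in the second case, and $wr\le k(2m-k)/2\le m^2/2<N$.

We use the following standard facts (Harris, 1992). Let $E$ be a symmetric $n\times n$ matrix of rank $r$. In the Grassmannian $\mathrm{Gr}(m,n)$ of $m$-dimensional subspaces, the set of $W$ with $\dim EW=j$ is empty or has codimension $(m-j)(r-j)$. The form $E$ vanishes on such a $W$ if and only if the $j$-dimensional image of $W$ in $\mathbb C^n/\ker E$ is isotropic. This requires $j\le r/2$ and imposes $\binom{j+1}2$ further conditions, for a total codimension of $f(r,j)$.

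**Lemma 6.1.** *Let $E\in\mathbb S$ have rank $r\ge1$, and let $L_1,\dots,L_k\subseteq\mathbb C^d$ be subspaces of dimension at least $k+m$. In the space of $d\times k$ matrices with $h$th column in $L_h$ for all $h$, the set*
$$\mathcal B_E=\{B:\operatorname{rank}B=k,\ \operatorname{rank}(BB^\top-E)\le k\}$$
*has codimension at least $c(\lceil r/2\rceil)$. It is empty if $r>2k$.*

*Proof.* The last statement is clear, so let $r\le2k$.

Suppose first that $d=k+m$, so that every $L_h$ equals $\mathbb C^d$. Let $B\in\mathcal B_E$, and write $BB^\top-E=B'B'^\top$ with $B'\in\mathbb C^{d\times k}$. Then $E=[B\ B']\operatorname{diag}(I,-I)[B\ B']^\top$, and Sylvester's inequality gives $\operatorname{rank}[B\ B']\le k+r/2$. Hence $\ker B^\top\cap\ker E$ has dimension between $m-r/2$ and $m$. This space lies in $\ker(BB^\top-E)$, which has dimension at least $m$. We can therefore choose an $m$-dimensional subspace $W\subseteq\ker(BB^\top-E)$ with $j=\dim EW\le r/2$.

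We count the pairs $(W,B)$ for a given $j$. The subspaces $W$ form a set of dimension at most $mk-(m-j)(r-j)$. Fix $W$ and a basis $Y=[Y_0\ Y_1]$ in which $EY_0=0$ and $EY_1$ has full column rank $j$. Since $B$ is injective, the equation $BB^\top Y=EY$ implies that $B^\top Y_0=0$ and that the $k\times j$ matrix $Z=B^\top Y_1$ has rank $j$ and satisfies
$$Z^\top Z=Y_1^\top EY_1,\qquad BZ=EY_1 .$$
The map $Z\mapsto Z^\top Z$ is a submersion on matrices of rank $j$, so $Z$ ranges over a set of dimension at most $kj-\binom{j+1}2$. Given $Z$, the difference $D$ of two solutions $B$ satisfies $D^\top Y=0$ and $DZ=0$. Such $D$ form a space of dimension $k(k-j)$. In total, the dimension is at most $mk+k^2-f(r,j)=dk-f(r,j)$, and (6.5) applies.

In general, fix a point $B_1$ of an irreducible component of $\mathcal B_E$. A generic linear map $\pi:\mathbb C^d\to\mathbb C^{k+m}$ is surjective on each $L_h$, has $\operatorname{rank}\pi B_1=k$, and has $\operatorname{rank}\pi E\pi^\top=\bar r:=\min\{r,k+m\}$. The linear map $B\mapsto\pi B$ is onto $\mathbb C^{(k+m)\times k}$, and it sends a dense open part of the component into $\mathcal B_{\pi E\pi^\top}$. So the component has codimension at least $c(\lceil\bar r/2\rceil)$. If $\bar r<r$, then $k+m<r\le2k$, so $\bar r>2m$ and both values of $c$ equal $N$. ∎

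**Proposition 6.2.** *Let $G'$ be a latent-factor graph on $V$ with $\dim\mathcal M(G')=t$. Let $\mathcal N\subseteq\mathbb S$ be the image of a Zariski open set of complex parameters $\theta$ of $G'$ at which $T_\theta$ has width at most $w$. Fix any $\Sigma_0\in\mathbb S$.*

*(a) The set $\{\Sigma'\in\mathcal N:\operatorname{rank}(\Sigma'-\Sigma_0)=r\}$ has dimension at most $\min\{t,wr\}$.*

*(b) Assume condition (i) or (ii) of Theorem 3.2, and let $L_1,\dots,L_k$ be as in Lemma 6.1. For generic $B\in L_1\times\dots\times L_k$, no $\Sigma'\in\mathcal N$ other than $\Sigma_0$ satisfies $\operatorname{rank}(\Sigma_0+BB^\top-\Sigma')\le k$.*

*Proof.* (a) Consider an irreducible component of the preimage of this set in the parameter space. At a generic point $\theta$ of the component, the restricted parametrization has a differential whose rank is the dimension of its image. The image of this differential lies in $T_\theta\cap\mathbb S(\operatorname{col}(\Sigma'-\Sigma_0))$, which has dimension at most $\min\{t,wr\}$.

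(b) The matrix $E=\Sigma'-\Sigma_0$ would have some rank $1\le r\le2k$. By (a), these $E$ form a set of dimension at most $\min\{t,wr\}$. This is less than $c(\lceil r/2\rceil)$, by (6.6) or, if $r>2m$ under condition (ii), because $t<N$. By Lemma 6.1, the union of the sets $\mathcal B_E$ has positive codimension. A generic $B$ has rank $k$ and lies outside this union. ∎

*Proof of Theorem 3.2.* Let $\Theta^\circ$ be a dense open set of complex parameters $\theta_0$ of $G_0$ at which the width is at most $w$, and let $\mathcal N$ be its image. For fixed $\theta_0$, the column of $B$ belonging to $h\in P$ ranges over a subspace of dimension $|\mathrm{ch}(h)|\ge k+m$.

Call $(\theta_0,\Gamma_P)$ *good* if $\theta_0\in\Theta^\circ$ and $B$ has the property in Proposition 6.2(b) for $\Sigma_0=\Sigma_0(\theta_0)$. The good points form a constructible set, which is dense in the fibre over each $\theta_0\in\Theta^\circ$. Hence this set is dense.

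Let $\mathcal Y$ be the closure of the set of all pairs $(\Sigma_0,\Sigma)$. It is irreducible, and the image of the good points contains a dense open subset $\mathcal Y^\circ$. Suppose that $(\Sigma_0,\Sigma)$ and $(\Sigma',\Sigma)$ both lie in $\mathcal Y^\circ$. Then $\Sigma'\in\mathcal N$ and $\operatorname{rank}(\Sigma-\Sigma')\le k$, so $\Sigma'=\Sigma_0$. Thus the projection $(\Sigma_0,\Sigma)\mapsto\Sigma$ is injective on $\mathcal Y^\circ$. In characteristic zero this makes it birational onto its image, so $\Sigma_0$ is a rational function of $\Sigma$. ∎

*Proof of Theorem 3.8.* There are finitely many pairs $(G',k')$, so we may fix one. By Theorem 3.1(ii), Proposition 6.2 applies with $w=\Delta(G')$, with $m=d-k'$, and with a set $\mathcal N$ that contains all of $\mathcal M(G')$. If $k'=k$, then part (b) gives $\Sigma'=\Sigma_0$.

If $k'<k$, write $B=[B_1\ b\ B_2]$, where $b$ is one column and $B_2$ has $k'$ columns. Apply part (b) with $\Sigma_0+B_1B_1^\top+bb^\top$ in place of $\Sigma_0$. For generic $B$ it forces $\Sigma'=\Sigma_0+B_1B_1^\top+bb^\top$. By part (a) with $r=1$, for fixed $B_1$ this matrix lies in $\mathcal N$ only for $b$ in a set of dimension at most $w<d$. So for generic $B$ there is no representation with $k'<k$. ∎

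### 6.3. The counting criterion

*Proof of Theorem 3.3.* Put $m=d-k$, so that $\mathrm{df}=N-t$. We first reduce to the case $4w\le m$. If $m<4w$, then by assumption $t>\binom{4w+1}2>N$, and $wd\ge t$ gives $d>4w$. The theorem for $d-4w$ factors shows that this smaller model is full-dimensional and has no finitely identifiable effect. Both properties persist when pervasive factors are added, the second by Lemma 2.2. So assume $4w\le m$ from now on.

Fix a generic real parameter $\theta_0$ of $G_0$, and let $T=T_{\theta_0}$. If $B$ has rank $k$, then the image of the Jacobian of $G$ is $T+\mathbb S(\operatorname{col}B)$. The second summand has dimension $dk-\binom k2$ and consists of the forms that vanish on the $m$-dimensional space $W=(\operatorname{col}B)^\perp$. Write $\rho_W$ for the restriction of forms in $T$ to $W$. Its target has dimension $N$. Let $g=\dim\mathrm{Gr}(m,d)$.

**Claim 1.** *For every subspace $T'\subseteq T$ and generic $W$, the image $\rho_W(T')$ has dimension $\min\{\dim T',N\}$.*

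We may assume $\dim T'\le N$. Consider
$$\mathcal I=\{([E],W)\in\mathbb P(T')\times\mathrm{Gr}(m,d):\rho_W(E)=0\}.$$
The matrices of rank $r$ in $T'$ form a set of dimension at most $wr$, because its tangent spaces lie in $T\cap\mathbb S(\operatorname{col}E)$. So the part of $\mathcal I$ with $\operatorname{rank}E=r$ and $\dim EW=j$ has dimension at most
$$g-1+\min\{\dim T',wr\}-f(r,j).\tag{6.7}$$
By (6.5) and (6.6) this is at most $g-1$. Hence $\mathcal I$ does not dominate the Grassmannian, which proves the claim.

Claim 1 with $T'=T$ gives the formula for $\dim\mathcal M(G)$. It also shows that the entries of $\Sigma_0$ are finitely identifiable when $t\le N$. Together with Theorem 3.2(ii) and Lemma 2.2, this proves (a) and the first statement of (b).

Now let $\lambda$ be a direct effect. If $\lambda$ is not finitely identifiable in $G_0$, then the remaining assertions follow from Lemma 2.2 and the constant rank theorem. So assume that it is. Near $\theta_0$, the parametrization of $G_0$ is a submersion onto a real $t$-dimensional manifold $M$. The effect $\lambda$ descends to a smooth function on $M$, whose differential $d\lambda$ is a nonzero linear form on $T$.

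Suppose that $t>N$. By Claim 1, $\rho_W$ is surjective on the hyperplane $\ker d\lambda\subset T$ for generic $W$. Therefore $\ker\rho_W$ is not contained in this hyperplane. Each element of $\ker\rho_W=T\cap\mathbb S(\operatorname{col}B)$ lifts to the kernel of the Jacobian of $G$. So $\lambda$ is not finitely identifiable, which proves (c).

It remains to treat $t=N$. Then $d\ge N/w\ge2(m+1)$.

**Claim 2.** *There are a real subspace $W$ of dimension $m$ and a real matrix $E\in T$ such that $\ker\rho_W$ is spanned by $E$, $\dim EW=m$ and $d\lambda(E)\ne0$.*

Take $T'=T$ in the definition of $\mathcal I$, and let $\mathcal I^\circ$ be the open subset on which $\dim EW=m$. If $Y$ is a basis of $W$ and $EY$ has rank $m$, then the equations $Y^\top EY=0$ have a surjective derivative in $Y$. So $\mathcal I^\circ$ is smooth of dimension $g-1$, its projection to $\mathbb P(T)$ is a submersion, and each of its components dominates $\mathbb P(T)$.

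By (6.1), $T$ contains $A^{-\top}DA^{-1}$ for every diagonal matrix $D$, so a generic $E\in T$ is nonsingular. The fibre of $\mathcal I^\circ$ over a nonsingular $E$ is the variety of its $m$-dimensional isotropic subspaces, which is irreducible because $d>2m$. Hence $\mathcal I^\circ$ is irreducible. It has a real point, obtained from a nonsingular real $D$ with at least $m$ entries of each sign. Since $\mathcal I^\circ$ is smooth, its real points are Zariski dense in it (Bochnak, Coste and Roy, 1998).

The image of $\mathcal I$ in $\mathrm{Gr}(m,d)$ is the zero set of $\det\rho_W$. It is nonempty, and it is a proper subset by Claim 1, so it has pure dimension $g-1$. The complement of $\mathcal I^\circ$ in $\mathcal I$ has dimension at most $g-2$ by (6.7): use (6.6) if $r\le2m$, and $f(r,j)>f(r,m)=N$ if $r>2m$ and $j<m$. So $\mathcal I^\circ$ dominates the zero set, and the generic fibre of $\mathcal I$ over the zero set is finite. This fibre is the projective space $\mathbb P(\ker\rho_W)$, so it is a single point.

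Thus $\ker\rho_W$ is one-dimensional on a dense open subset of $\mathcal I^\circ$. The condition $d\lambda(E)\ne0$ also defines a dense open subset. A real point in both subsets proves the claim.

Take $W$ and $E$ from Claim 2, and let $Y$ be a real basis of $W$. Choose a real $d\times k$ matrix $B$ with $\operatorname{col}B=W^\perp$, and write $E=BZ^\top+ZB^\top$ with $Z$ real. Since $EY=BZ^\top Y$ has rank $m$, so does $Z^\top Y$.

Let $\mathcal R$ be the manifold of positive semidefinite matrices of rank $k$. The map
$$F:M\times\mathcal R\to\mathbb S\cap\mathbb R^{d\times d},\qquad F(\Sigma_0,R)=\Sigma_0+R,$$
is a map between manifolds of equal dimension. At $(\Sigma_0,BB^\top)$, the kernel of its differential is spanned by $(E,-E)$. The image of the differential is the orthogonal complement, for the trace inner product, of a nonzero real symmetric matrix $Q$. As $QB=0$, we have $Q=Y\tilde QY^\top$ with $\tilde Q\ne0$. Because $Z^\top Y$ has full column rank, $Z^\top QZ\ne0$.

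Choose a curve $\Sigma_0+sE+s^2H+O(s^3)$ in $M$, and pair it with the curve $(B-sZ)(B-sZ)^\top$ in $\mathcal R$. Their sum is
$$\Sigma_0+BB^\top+s^2(H+ZZ^\top)+O(s^3).$$
We may replace $(B,Z)$ by $(BC,ZC^{-\top})$ for any invertible real $k\times k$ matrix $C$, without changing $W$, $E$, $Q$ or $H$. The component of the second-order term along $Q$ then becomes
$$\operatorname{tr}(QH)+\operatorname{tr}\big(Z^\top QZ\,(CC^\top)^{-1}\big).$$
This is a nonconstant affine function of the positive definite matrix $(CC^\top)^{-1}$, so it is nonzero for a suitable $C$.

For this choice $F$ has a fold: its differential has corank one, and its second derivative along the kernel is not in the image of the differential. By the Morse lemma with parameters, there are local coordinates in which $F(x,s)=(x,s^2)$. At the origin, $\partial/\partial s$ is a nonzero multiple of $(E,-E)$, so $\partial\lambda/\partial s\ne0$ near the origin. Hence for small $x$ and small $s\ne0$, the points $(x,s)$ and $(x,-s)$ give the same covariance matrix and different values of $\lambda$. The parameters of $G$ map submersively onto $M\times\mathcal R$ near this point, which yields the open set in (b).

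Finally, suppose that $\lambda\,q(\Sigma)=p(\Sigma)$ for polynomials $p$ and $q$, where $q(\Sigma)$ is not identically zero. Then $q(\Sigma)\ne0$ at some point of this open set, and there $\Sigma$ would determine $\lambda$. This is a contradiction, so $\lambda$ is not rationally identifiable. ∎

## 7. Discussion

For large graphs of bounded degree, we have determined exactly what pervasive confounding does to the identifiability of direct effects. It changes nothing while the degrees of freedom are positive, and it destroys rational identifiability of every effect once they are not. Dense factors with arbitrary sets of children can be removed as well. What remains is the identification problem for the sparse graph $G_0$, which we do not solve in general.

The results have three limitations. First, we prove that $\Sigma_0$ is a rational function of $\Sigma$ but give no efficient way to evaluate this function. Half-trek formulas therefore remain preferable for estimation where they apply, and they also cover small graphs that fail our hypotheses. Second, the general bound $\Delta^{a+2}$ on the width is exponential in the number of parents, and we do not know whether a polynomial bound holds. Third, for factors that are not pervasive our conditions are only sufficient.

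It would also be interesting to find the best constant in the condition $4w\le m$. Example 3.6 shows that 4 cannot be replaced by a number below 2. For a DAG at $\Lambda=0$, the rank of $\rho_W$ is a rank in the symmetric tensor matroid, which is dual to the rigidity matroid (Brakensiek et al., 2024). The question is thus related to the conjecture of Krivelevich, Lew and Michaeli (2026) that an edge count decides rigidity under a minimum degree condition; see also Haslegrave, Michaeli and Nixon (2026).
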